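# Convex regularized estimators in proportional dimension: a first order expansion for every design with four moments

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the asymptotic law of a convex regularized M-estimator when the dimension is at most proportional to the sample size. The only assumption on the design is a bound on the fourth moments of its one-dimensional marginals. For any convex loss of at most quadratic growth and any strongly convex penalty, the estimator is close in Wasserstein distance to a proximal map of one Gaussian vector, calibrated by two matrices. We deduce that regularized least squares obeys Gaussian universality if and only if quadratic forms of the design concentrate. For the logistic and squared losses we also remove strong convexity, under a boundedness condition that we verify for the Lasso and Group-Lasso.

## 1. Introduction

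Let $z_1,\dots,z_n$ be i.i.d. copies of an observation $z$ with feature vector $X=X(z)\in\mathbb R^p$, and let

$$\hat\beta\in\arg\min_u\ \frac1n\sum_{i=1}^n\ell_{z_i}(X_i^\top u)+h(u).\tag{1}$$

Bellec and Kuchibhotla [1] showed that, for sub-Gaussian designs, $\hat\beta$ is to first order a proximal map of $h$ applied to an average of scores. This gives exact risks rather than bounds. Their expansion needs the effective dimension to be $o(n)$, and it fails otherwise. For least squares with standard Gaussian design it predicts the risk $\sigma^2p/n$, while the true risk is $\sigma^2p/(n-p-1)$.

**Previous results.** For $p\asymp n$, exact descriptions have required structure in the design.

* Gaussian designs are treated in [2–5], and finite Gaussian mixtures in [6].
* Independent entries, possibly rescaled by row, are treated in [7, 8], and independent blocks in [9].
* Montanari and Saeed [10] prove universality assuming that the relevant projections of $X$ are asymptotically Gaussian. Koehler and Sohn [11] treat constrained least squares under conditions that include a variance bound for quadratic forms.
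* Yaakoubi et al. [12] derive non-Gaussian formulas for concentrated designs, conditionally on a conjectured comparison principle.

The closest result I know is that of Zhang, Louart, Tiomoko and Liao [13]. They assume a dimension-free Poincaré inequality for the joint law of features and labels. Their loss is strictly convex with four bounded derivatives, which excludes least squares. For strongly convex penalties, and for the Lasso under anti-concentration, they identify the mean of $\hat\beta$, its prediction variance and the law of a test score. The survey [14] lists going beyond Gaussian designs among the key directions of the area.

**What is new.** Theorem 1 removes the structural assumptions. It needs no independence between coordinates, no concentration inequality, no Gaussian projections and no model for the response. It identifies the law of the whole vector $\hat\beta$. In this generality the Gaussian formulas are false, and their scalar parameters are replaced by matrices. Theorem 3 says exactly when the Gaussian formulas hold for least squares. Theorem 4 treats penalties that are merely convex.

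**Method.** We use the cavity method (see [7]) and an adaptively chosen interpolation, in the spirit of [15] and of the Hamilton–Jacobi argument in [13]. The main new ingredient is Lemma 8. It shows that, after a small Gaussian perturbation, a nonsmooth convex program responds linearly to a new feature vector, using only four moments.

## 2. Results

Write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms, and $\Sigma=\mathbb EXX^\top$. The Wasserstein distance $\mathcal W(U,U')$ is the infimum of $\mathbb E|U-U'|$ over couplings. Fix $L\ge1$ and $\kappa>0$.

* **(A1)** $p\le Ln$, and $\mathbb E(u^\top X)^4\le L|u|^4$ for all $u$.
* **(A2)** $\ell_z$ is convex and differentiable, and $0\le\ell_z(t)\le\xi^2+Lt^2$, where $\xi=\xi(z)\ge1$ and $\mathbb E\xi^4\le L$.
* **(A3)** $h:\mathbb R^p\to[0,\infty]$ is lower semicontinuous and $\kappa$-strongly convex, and $h(0)\le L$.

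The penalty may be nonsmooth and nonseparable, and may include constraints. No constant below depends on the smoothness of $\ell$. A nondifferentiable loss can therefore be replaced by its Moreau envelope with parameter $n^{-2}$, which moves $\hat\beta$ by $o_P(1)$.

A *profile* is a matrix $\Theta=\Theta(z)\succeq0$ with $\mathbb E(u^\top\Theta u)^2\le L|u|^4$ for all $u$. Its defect is

$$d_\Theta=\sup_{0\preceq M\preceq I}\frac1n\,\mathbb E\,|X^\top MX-\operatorname{tr}M\Theta|.$$

**The choice $\Theta=XX^\top$ is always available and has $d_\Theta=0$.** Other profiles only serve to simplify the answer.

Let $e_z(t;\gamma)=\min_v\{\ell_z(v)+(t-v)^2/(2\gamma)\}$, with $e_z(t;0)=\ell_z(t)$. For $Q\succeq0$ put

$$\gamma_Q=\tfrac1n\operatorname{tr}Q\Theta,\qquad R_Q(u)=\mathbb E\,e_z(X^\top u;\gamma_Q),\qquad\psi_Q(z,u)=\partial_te_z(X^\top u;\gamma_Q).$$

The expansion $\eta$ is defined by the following system for matrices $0\preceq Q\preceq I/\kappa$ and $\Omega\succeq0$, with $z$ independent of $V$:

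$$\begin{gathered}\eta=\arg\min_u\{R_Q(u)+h(u)-V^\top u\},\qquad V\sim N(0,\Omega/n),\\ \Omega=\mathbb E[\psi_Q(z,\eta)^2\,\Theta],\qquad\mathbb E[\eta V^\top]=Q\Omega/n.\end{gathered}\tag{2}$$

If $\Omega$ is invertible, the last equation says that $Q$ is the mean Jacobian of $V\mapsto\eta$. Set $v=X^\top\eta-\gamma_Q\psi_Q(z,\eta)$.

**Theorem 1.** *Assume (A1)–(A3) and $n\ge2$. System (2) has a solution, and the law of $(z,\eta,v)$ is the same for all solutions. Let $\rho_n=(\log n)^{-1/8}+d_\Theta^{1/4}$. There is $C=C(L,\kappa)$ such that:*

*(a) $\mathcal W(\hat\beta,\eta)\le C\rho_n$, and $\mathbb E|g(\hat\beta)-\mathbb Eg(\eta)|\le C\rho_n$ for every 1-Lipschitz $g:\mathbb R^p\to\mathbb R$.*

*(b) $|\mathbb Eg_{z_1}(X_1^\top\hat\beta)-\mathbb Eg_z(v)|\le C\rho_n$ whenever $g_z:\mathbb R\to[0,\infty)$ is convex and 1-Lipschitz with $g_z(0)\le L\xi$.*

For $p\asymp n$ the estimation error is typically of order one, so (a) is a first order statement. The choice $g(u)=|u-\beta^*|$ gives the exact risk. Part (b) describes the fitted values and residuals. For smooth losses, $\eta$ takes the form found in [1].

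**Corollary 2.** *Suppose also that $\ell_z\in C^3$ and $|\ell_z''|,|\ell_z'''|\le L$. Put*

$$\mu=\mathbb E\eta,\qquad b=\mathbb E[\ell_z'(v)X],\qquad K=\mathbb E\Big[\frac{\ell_z''(v)}{1+\gamma_Q\ell_z''(v)}XX^\top\Big].$$

*Then $\mathbb E|\eta-\eta^{\rm q}|^2\le Cn^{-1/2}$, where*

$$\eta^{\rm q}=\arg\min_u\Big\{(b-V)^\top u+\tfrac12(u-\mu)^\top K(u-\mu)+h(u)\Big\}.$$

So, when $K$ is invertible, $\hat\beta$ is asymptotically a proximal map of a Gaussian vector with sandwich covariance $K^{-1}\Omega K^{-1}/n$.

If $d_\Sigma\to0$, we may take $\Theta=\Sigma$. Then (2) involves only the two scalars $\gamma_Q$ and $\mathbb E\psi_Q^2$. The condition $d_\Sigma\to0$ is the one that governs the Marchenko–Pastur law [16, 17].

**Theorem 3.** *Consider a sequence of designs with (A1) and $\Sigma\succeq I/L$, and let $\ell_z(t)=(Y-t)^2/2$. Let $\hat\beta^G$ be computed from centered Gaussian data with the same second moments as $(X,Y)$. The following are equivalent.*

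1. *$d_\Sigma\to0$.*
2. *$\mathcal W(\hat\beta,\hat\beta^G)\to0$ for every sequence of responses with bounded fourth moments and every sequence of penalties satisfying (A3) with fixed constants.*

Under (A1), condition 1 holds for centered designs with independent blocks of size $o(n)$. It also holds when the Poincaré constant is $o(n)$, and hence for all log-concave designs [18]. It fails for some isotropic sub-Gaussian designs, for example $X=\sqrt2PG$ with $p=n$, $G$ standard Gaussian, and $P$ chosen at random from two complementary projections of rank $p/2$.

**Theorem 4.** *Consider a sequence of problems with (A1), (A2), $\Sigma\succeq I/L$ and $d_\Theta\to0$. Let $h$ be as in (A3), but only convex. Let $\hat\beta_\kappa,\eta_\kappa,\gamma_\kappa$ correspond to the penalty $h+\frac\kappa2|\cdot|^2$. Suppose that one of the following holds, for some $M$ and all $\kappa\in(0,1]$.*

* *(L) $\ell_z(t)=\log(1+e^{-Yt})$ with $Y=\pm1$, and $\limsup_n\mathbb E|\eta_\kappa|\le M$.*
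* *(S) $\ell_z(t)=(Y-t)^2/2$ and $\limsup_n\mathbb E(|\eta_\kappa|+\gamma_\kappa)\le M$. Here $Y=X^\top\beta^*+\zeta$ with $|\beta^*|\le L$, and $\zeta$ is independent of $(X,\Theta)$ and has a fixed centered law with positive density.*

*Then minimizers of (1) exist with probability tending to one. For every $\epsilon>0$,*

$$\lim_{\kappa\downarrow0}\limsup_n\mathbb P\Big(\sup_{\hat\beta}|\hat\beta-\hat\beta_\kappa|>\epsilon\Big)=0,$$

*where the supremum is over all minimizers. Hence, for a suitable sequence $\kappa_n\to0$ and a suitable coupling, all minimizers are within $o_P(1)$ of $\eta_{\kappa_n}$.*

*In particular, let $h=\lambda N$ with $\lambda\ge1/L$ and $N(u)=\sum_j\sqrt{p_j/n}\,|u_{(j)}|$, where the $u_{(j)}$ partition the coordinates into groups of sizes $p_j$. The bound in (L) holds in every logistic model with $|\beta^*|\le L$. The bound in (S) holds if $I/L\preceq\Theta\preceq LI$.*

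**Scope.** The approximations are in law, require $p=O(n)$, and have a logarithmic rate. They do not resolve a single coordinate at scale $n^{-1/2}$.

Two moments would not suffice in (A1). Take $p=n$, $X=\pm\sqrt n\,e_J$ with $J$ uniform, a pure noise response, and ridge regression. Then about $n/e$ coordinates of $\hat\beta$ vanish, whereas (2) gives $\eta\sim N(0,cI/n)$ with a constant $c>0$.

## 3. Two families of problems

In Sections 3–5, constants depend only on $(L,\kappa)$. A star on a function denotes its convex conjugate. We use the Efron–Stein, Gaussian Poincaré, symmetrization and contraction inequalities freely [19].

### Elementary facts

Convexity and (A2) give $|\ell_z'(t)|\le C(\xi+|t|)$. We have

$$e_z(t;\gamma)=\max_s\{st-\ell_z^*(s)-\gamma s^2/2\}.$$

The maximizer $\psi$ solves $\psi=\ell_z'(t-\gamma\psi)$ and is continuous in $(t,\gamma)$. It satisfies

$$|\psi|\le|\ell_z'(t)|,\quad\partial_te_z=\psi,\quad\partial_\gamma e_z=-\psi^2/2,\quad e_z=\ell_z(t-\gamma\psi)+\gamma\psi^2/2\in[0,\ell_z(t)].$$

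So $R_Q$ is convex and nonnegative, and uniformly in $Q$,

$$R_Q(0)\le L,\qquad|\nabla R_Q(u)|\le C(1+|u|),\qquad\|\mathbb E\psi_Q(z,u)^2\Theta\|\le C(1+|u|^2).\tag{3}$$

Symmetrization and contraction give

$$\mathbb E\Lambda^2\le C,\qquad\Lambda:=\sup_{|u|\le1}\frac1n\sum_{i\le n}|X_i^\top u|.\tag{4}$$

Let $(W,W')$ be centered and jointly Gaussian. Let $U$ be a function of $W$ and of independent variables, with $\mathbb E[UW^\top]=Q\,\mathbb E[WW^\top]$. Regressing $W'$ on $W$ gives

$$\mathbb E[U^\top W']=\operatorname{tr}\big(Q\,\mathbb E[WW'^\top]\big).\tag{5}$$

### The families

Let $f$ satisfy (A3) with $2L$ in place of $L$. Let $A\succeq0$, $0\le k\le n$ and $\alpha=k/n$. Put $\Xi=A^{1/2}G/\sqrt n$, where $G\sim N(0,I_p)$ is independent of the data.

The *empirical problem* $(k,f,A)$ has

$$H_k(u)=\frac1n\sum_{i\le k}\ell_{z_i}(X_i^\top u)+f(u),\qquad U=\nabla H_k^*(\Xi).$$

Thus $U$ minimizes $H_k(u)-\Xi^\top u$. Set $(z,v)=(z_1,X_1^\top U)$. Comparison with $u=0$ gives

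$$|U|^2\le C\Big(1+\frac1n\sum_{i\le k}\xi_i^2+|\Xi|^2\Big).\tag{6}$$

If $A\succ0$, put $Q=\mathbb E\nabla^2H_k^*(\Xi)$. The Hessian exists almost everywhere and lies between $0$ and $I/\kappa$. Gaussian integration by parts gives $\mathbb E[U\Xi^\top]=QA/n$.

The *surrogate problem* $(k,f,A)$ asks for $0\preceq Q\preceq I/\kappa$ and $\Omega\succeq0$ such that

$$\begin{gathered}U=\nabla(\alpha R_Q+f)^*(W),\qquad W=\sqrt\alpha\,V+\Xi,\qquad V\sim N(0,\Omega/n),\\ \Omega=\mathbb E[\psi^2\Theta],\qquad\mathbb E[UW^\top]=Q\,\mathbb E[WW^\top].\end{gathered}$$

Here $z,V,G$ are independent, $\psi=\psi_Q(z,U)$, $\gamma=\gamma_Q$ and $v=X^\top U-\gamma\psi$. System (2) is the case $(n,h,0)$.

In both families the *value* is

$$F=\alpha\,\mathbb E\ell_z(v)+\mathbb Ef(U)-\mathbb E\,\Xi^\top U.$$

We write $F_k(f,A)$ for the empirical value and $\bar F_k(f,A)$ for the surrogate value.

**Lemma 5.** *The surrogate problem has a solution. Every solution satisfies*

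$$F+\tfrac\kappa2\mathbb E|U|^2\le\alpha\,\mathbb E\ell_z(0)+f(0),\qquad\mathbb E|U|^2+\|\Omega\|\le C(1+\|A\|).\tag{7}$$

*Proof.* First suppose that the equations hold with $\Omega=\theta\,\mathbb E[\psi^2\Theta]$ for some $\theta\in[0,1]$. Since $W-\alpha\nabla R_Q(U)\in\partial f(U)$,

$$f(U)+\tfrac\kappa2|U|^2\le f(0)+(W-\alpha\nabla R_Q(U))^\top U.$$

By (5), $\sqrt\alpha\,\mathbb EV^\top U=\alpha\theta\,\mathbb E\gamma\psi^2$. Since $\psi=\ell_z'(v)$,

$$\mathbb E\nabla R_Q(U)^\top U=\mathbb E\psi v+\mathbb E\gamma\psi^2\ge\mathbb E\ell_z(v)-\mathbb E\ell_z(0)+\mathbb E\gamma\psi^2.$$

These relations give the first inequality in (7). Together with (3), they bound $\mathbb E|U|^2+\|\mathbb E\psi^2\Theta\|$ by $C(1+\|A\|)$. Fix $m$ larger than this bound.

Assume $A\succ0$. On $\{0\preceq Q\preceq I/\kappa\}\times\{0\preceq\Omega\preceq mI\}$ consider the map

$$(Q,\Omega)\mapsto\big(\mathbb E[UW^\top](\mathbb EWW^\top)^{-1},\ \theta\,\mathbb E[\psi^2\Theta]\big),\qquad\theta=\min\{1,m/\|\mathbb E\psi^2\Theta\|\}.$$

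Its first component is the mean Hessian of $(\alpha R_Q+f)^*$, so it maps this set to itself. The minimizer $U$ is continuous in $(Q,W)$ and satisfies $|U|\le C(1+|W|)$, so the map is continuous. Brouwer's theorem gives a fixed point, and the choice of $m$ forces $\theta=1$. For singular $A$, take a limit point of solutions for $A+\epsilon I$ as $\epsilon\downarrow0$. ∎

The next lemma shows that the surrogate behaves like a strongly convex minimization problem.

**Lemma 6.** *In either family, take two problems with the same $k$ and with parameters $(\ell,f,A)$ and $(\tilde\ell,\tilde f,\tilde A)$. Their solutions can be coupled, with common $z$ and $G$, so that*

$$\alpha\,\mathbb E\ell_z(\tilde v)+\mathbb Ef(\tilde U)-\mathbb E\,\Xi^\top\tilde U\ge F+\tfrac\kappa2D^2,\qquad D^2:=\mathbb E|U-\tilde U|^2,\tag{8}$$

*and the same holds with the two problems exchanged. If $k=n$, then also $\mathbb E|v-\tilde v|\le CD$.*

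*Proof.* In the empirical family, use the same data, strong convexity and (4).

In the surrogate family, consider the symmetric matrices $\Gamma$ for which $\begin{pmatrix}\Omega&\Gamma\\\Gamma&\tilde\Omega\end{pmatrix}\succeq0$. They form a nonempty compact convex set. Each such $\Gamma$ defines a Gaussian pair $(V,\tilde V)$, independent of $(z,G)$, with cross-covariance $\Gamma/n$. The map $\Gamma\mapsto\mathbb E[\psi\tilde\psi\Theta]$ is continuous. It preserves the set because $\Theta\succeq0$. Use the coupling given by a fixed point.

By (5), $\sqrt\alpha\,\mathbb EV^\top\tilde U=\alpha\operatorname{tr}(\tilde Q\Gamma)/n=\alpha\,\mathbb E\psi\tilde\gamma\tilde\psi$, and similarly for $U$. Therefore

$$\alpha\,\mathbb E\psi(\tilde v-v)=\mathbb E\big(\alpha\nabla R_Q(U)-\sqrt\alpha V\big)^\top(\tilde U-U).$$

Now take expectations in

$$\begin{aligned}\alpha\ell_z(\tilde v)&\ge\alpha\ell_z(v)+\alpha\psi(\tilde v-v),\\ f(\tilde U)&\ge f(U)+(W-\alpha\nabla R_Q(U))^\top(\tilde U-U)+\tfrac\kappa2|\tilde U-U|^2,\end{aligned}$$

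and add. This gives (8). The construction is symmetric in the two problems.

Let $k=n$, and let $\chi$ be a function of $(z,U,\tilde U)$ with $|\chi|\le1$. Extend $(V,\tilde V)$ to a Gaussian triple $(V,\tilde V,V_\chi)$, independent of $G$, with covariance $n^{-1}\mathbb E[ww^\top\otimes\Theta]$, where $w=(\psi,\tilde\psi,\chi)^\top$. By (5),

$$\mathbb E\chi\gamma\psi=\mathbb EV_\chi^\top U,\qquad\mathbb E\chi\tilde\gamma\tilde\psi=\mathbb EV_\chi^\top\tilde U,\qquad\operatorname{Cov}V_\chi\preceq CI/n.\tag{9}$$

Taking $\chi=\operatorname{sign}(\gamma\psi-\tilde\gamma\tilde\psi)$ gives $\mathbb E|\gamma\psi-\tilde\gamma\tilde\psi|\le CD$. Hence $\mathbb E|v-\tilde v|\le CD$. ∎

For two solutions of the same problem, (8) gives $D=0$ and equal values. So $\bar F_k$ is well defined, and the uniqueness claim of Theorem 1 follows.

Next put

$$\Pi=\alpha(\tilde\ell_z-\ell_z)(v)+(\tilde f-f)(U)-(\tilde\Xi-\Xi)^\top U,$$

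and let $\tilde\Pi$ be the same expression evaluated at $(\tilde U,\tilde v)$. Lemma 6 says that

$$\mathbb E\tilde\Pi+\tfrac\kappa2D^2\le\tilde F-F\le\mathbb E\Pi-\tfrac\kappa2D^2.$$

If $|\mathbb E\Pi-\mathbb E\tilde\Pi|\le mD$, this forces $D\le m/\kappa$. Hence, in both families,

$$|\mathbb E\Pi-\mathbb E\tilde\Pi|\le mD\quad\Longrightarrow\quad|\tilde F-F-\mathbb E\Pi|\le m^2/\kappa.\tag{10}$$

**Lemma 7.** *Let $\tilde\ell=\ell$, $\tilde f=f+r/n$ and $\tilde A=A+B/n$. Suppose that $|\nabla r(u)|\le C(1+|u|)$, $\|B\|\le C$, and $\delta I\preceq A,\tilde A\preceq CI$ with $0<\delta\le1$. Then, in both families,*

$$\tilde F-F=\frac{\mathbb Er(U)}n-\frac{\operatorname{tr}QB}{2n^2}+O\Big(\frac1{\delta n^2}\Big).$$

*Proof.* Let $S=A^{1/2}$, $\tilde S=\tilde A^{1/2}$ and $\Delta=\tilde S-S$. Since $B/n=\tilde S\Delta+\Delta S$, we have $\operatorname{tr}(\Delta B)/n\ge2\sqrt\delta\,\|\Delta\|_F^2$. Hence $\|\Delta\|_F\le C/\sqrt{n\delta}$, and (10) applies with $m=C/(n\sqrt\delta)$. Finally, by (5),

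$$\mathbb E(\tilde\Xi-\Xi)^\top U=\frac{\operatorname{tr}QS\Delta}n=\frac{\operatorname{tr}QB}{2n^2}-\frac{\operatorname{tr}Q\Delta^2}{2n},$$

and the last term is $O(1/(\delta n^2))$. ∎

## 4. Linear response from four moments

**Lemma 8.** *Let $H$ be a random proper, lower semicontinuous, $\kappa$-strongly convex function. Let $H,G,X$ be independent, with $X$ satisfying (A1). Let $\delta I\preceq A\preceq CI$ with $0<\delta\le1$, and put $S=A^{1/2}$. Assume that $\Psi(S_1):=\mathbb E_GH^*(S_1G/\sqrt n)$ satisfies*

$$\operatorname{Var}\Psi(S_1)\le C/n\quad\text{whenever }\|S_1-S\|_F\le\sqrt n.\tag{11}$$

*Put $Q=\mathbb E\nabla^2H^*(\Xi)$, $q(x)=x^\top Qx/n$ and $\varphi(s)=X^\top\nabla H^*(\Xi+sX/n)$. Then, for $T\ge1$,*

$$\mathbb E\Big[\mathbf 1_{\{|X|^2\le Tn\}}\sup_{|s|\le T}|\varphi(s)-\varphi(0)-sq(X)|\Big]\le CTe^{T^3/(2\delta)}\delta^{-1/4}n^{-1/8}.$$

*Proof.* Let $U=\nabla H^*(\Xi)$ and $J=\nabla^2H^*(\Xi)$.

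*Step 1: for symmetric $M$ with $\|M\|_F=1$, $\operatorname{Var}(\operatorname{tr}MJ)\le C\sqrt n/\delta$.*

Condition on $H$, and put $w(G)=\sqrt n\,S^{-1}M(U-\mathbb E_GU)$. This map is Lipschitz, with Jacobian $\nabla w=S^{-1}MJS$. So $\operatorname{div}w=\operatorname{tr}MJ$ and $\|\nabla w\|_F^2\le C/\delta$. The Poincaré inequality gives $\mathbb E_G|w|^2\le C/\delta$. The second order Stein formula for Lipschitz maps [20] gives

$$\mathbb E_G(G^\top w-\operatorname{div}w)^2=\mathbb E_G|w|^2+\mathbb E_G\operatorname{tr}[(\nabla w)^2]\le C/\delta.$$

The gradient of $G^\top w$ is $w+SJMS^{-1}G$, whose norm is at most $|w|+C|MS^{-1}G|$. So $\operatorname{Var}_G(G^\top w)\le C/\delta$. Together these bounds give $\operatorname{Var}_G(\operatorname{tr}MJ)\le C/\delta$.

For the conditional mean, take $S_1=S+aMS^{-1}$ with $a=n^{1/4}\sqrt\delta$. Since $\nabla H^*$ is $1/\kappa$-Lipschitz, Taylor's inequality and integration by parts give

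$$0\le\Psi(S_1)-\Psi(S)-\frac an\,\mathbb E_G\operatorname{tr}MJ\le\frac{a^2}{2\kappa n\delta}.$$

By (11), the standard deviation of $\mathbb E_G\operatorname{tr}MJ$ is at most $C\sqrt n/a+Ca/\delta\le Cn^{1/4}/\sqrt\delta$. This proves Step 1.

*Step 2: $X^\top JX/n$ is close to $q(X)$.*

Give the symmetric matrices the Frobenius inner product. Let $\mathcal C$ be the covariance operator of $J$, and let $\mathcal T$ be the second moment operator of $XX^\top$. Step 1 gives $\|\mathcal C\|\le C\sqrt n/\delta$. Also $\operatorname{tr}\mathcal C=\mathbb E\|J-Q\|_F^2\le Cn$. For an independent copy $X'$ of $X$, (A1) gives

$$\operatorname{tr}\mathcal T^2=\mathbb E(X^\top X')^4\le L\,\mathbb E|X'|^4\le L^2p^2.\tag{12}$$

Therefore

$$\mathbb E\Big(\frac{X^\top(J-Q)X}n\Big)^2=\frac{\operatorname{tr}\mathcal T\mathcal C}{n^2}\le\frac{(\operatorname{tr}\mathcal T^2\cdot\|\mathcal C\|\operatorname{tr}\mathcal C)^{1/2}}{n^2}\le Cn^{-1/4}\delta^{-1/2}.$$

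*Step 3: change of measure.*

Fix $x$ with $|x|^2\le Tn$, and $|s|\le T$. The density of $\Xi+sx/n$ with respect to the law of $\Xi$ has second moment $\exp(s^2x^\top A^{-1}x/n)\le e^{T^3/\delta}$. By Cauchy–Schwarz and Step 2,

$$\mathbb E\,\mathbf 1_{\{|X|^2\le Tn\}}\Big|\tfrac1nX^\top\nabla^2H^*(\Xi+sX/n)X-q(X)\Big|\le Ce^{T^3/(2\delta)}\delta^{-1/4}n^{-1/8}.$$

The function $\varphi$ is Lipschitz. Since $\Xi$ has a density, Fubini's theorem shows that almost surely $\varphi'(s)=X^\top\nabla^2H^*(\Xi+sX/n)X/n$ for almost every $s$. Integrate over $|s|\le T$. ∎

Hypothesis (11) holds for $H=H_k$. Indeed, let $U^{(i)}$ be the minimizer with field $S_1G/\sqrt n$ and with observation $i$ deleted. The deletion changes the minimum by at most $\ell_{z_i}(X_i^\top U^{(i)})/n$. By independence and (6), this has second moment at most $C/n^2$. Now apply the Efron–Stein inequality.

In proving Theorem 1 we may assume that $n$ is large and $\rho_n\le1$. Set

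$$T=(\tfrac18\log n)^{1/4},\qquad\delta=1/T.$$

**Lemma 9.** *If $\delta I\preceq A\preceq CI$, $k<n$, and $(U,Q)$ belongs to the empirical problem $(k,f,A)$, then*

$$F_{k+1}(f,A)-F_k(f,A)=\frac{\mathbb ER_Q(U)}n+O(\rho_n^2/n).$$

*Proof.* Write $z=z_{k+1}$, and define $\varphi$ and $q$ as in Lemma 8 with $H=H_k$. Let $\mathsf c$ be $n$ times the increase of the minimum when $z$ is added. Fenchel duality gives

$$\mathsf c=\max_s\Big\{\int_0^s\varphi(-r)\,dr-\ell_z^*(s)\Big\}.$$

The maximum is attained at the solution of $s=\ell_z'(\varphi(-s))$. Both $\ell_z'$ and $\varphi$ are nondecreasing, so $|s|\le|\ell_z'(X^\top U)|$. Replacing $\varphi(r)$ by $X^\top U+rq(X)$ turns $\mathsf c$ into $e_z(X^\top U;q(X))$, with the same bound on the maximizer.

Consider the event $\{|X|^2\le Tn,\ |\ell_z'(X^\top U)|\le T\}$. By Lemma 8, it contributes at most $CT^{9/4}n^{-1/16}$ to $\mathbb E|\mathsf c-e_z(X^\top U;q(X))|$. Its complement has probability at most $C/T^2$. Both quantities lie in $[0,\ell_z(X^\top U)]$, and $\ell_z(X^\top U)$ is bounded in $L^2$. So the complement contributes at most $C/T$.

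Finally, $|e_z(t;\gamma)-e_z(t;\gamma')|\le C(\xi^2+t^2)\min(1,|\gamma-\gamma'|)$. By Cauchy–Schwarz, replacing $q(X)$ by $\gamma_Q$ costs at most $Cd_\Theta^{1/2}$. ∎

## 5. Proofs of Theorem 1 and Corollary 2

**Proposition 10.** $|F_n(h,0)-\bar F_n(h,0)|\le C\rho_n^2$.

*Proof.* We construct $(f_k,A_k)$ backwards from $(f_n,A_n)=(h,\delta I)$, so that both values obey the same recursion.

Given $(f,A)=(f_{k+1},A_{k+1})$, let $(U,Q)$ belong to the empirical problem $(k,f,A)$. Let $(\bar U,\bar Q,\bar\Omega)$ solve the surrogate problem $(k+1,f,A)$. Define

$$B=\int_0^1\mathbb E\big[\psi_{\bar Q+s(Q-\bar Q)}(z,\bar U)^2\,\Theta\big]ds,\qquad f_k=f+\frac{R_Q}n,\qquad A_k=A+\frac Bn.$$

By (3), $f_k(0)\le2L$ at every step. By (3) and (7), $0\preceq B\preceq C(1+\|A\|)I$. Gronwall's inequality then gives $\delta I\preceq A_k\preceq CI$ for all $k$. Since $\partial_\gamma e_z=-\psi^2/2$,

$$\mathbb E(R_Q-R_{\bar Q})(\bar U)=-\frac{\operatorname{tr}(Q-\bar Q)B}{2n}.\tag{13}$$

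For the empirical values, Lemmas 7 and 9 give

$$F_{k+1}(f,A)=F_k(f_k,A_k)+\frac{\operatorname{tr}QB}{2n^2}+O(\rho_n^2/n).\tag{14}$$

For the surrogate values, note that $(\bar Q,\bar\Omega)$ also solves the problem $(k,f+R_{\bar Q}/n,A+\bar\Omega/n)$. Indeed, the function being minimized and the law of $W$ are unchanged. Using $e_z=\ell_z(v)+\gamma\psi^2/2$ and (5),

$$\bar F_{k+1}(f,A)=\bar F_k\Big(f+\frac{R_{\bar Q}}n,A+\frac{\bar\Omega}n\Big)+\frac{\operatorname{tr}\bar Q\bar\Omega}{2n^2}.$$

Apply Lemma 7 with increments $R_Q-R_{\bar Q}$ and $B-\bar\Omega$. By (13),

$$\bar F_k(f_k,A_k)-\bar F_k\Big(f+\frac{R_{\bar Q}}n,A+\frac{\bar\Omega}n\Big)=\frac{\operatorname{tr}\bar Q\bar\Omega-\operatorname{tr}QB}{2n^2}+O\Big(\frac1{\delta n^2}\Big).$$

The last two displays show that $\bar F$ also satisfies (14). Since $F_0=\bar F_0$, summing over $k$ gives $|F_n(h,\delta I)-\bar F_n(h,\delta I)|\le C\rho_n^2$.

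Finally, apply (10) with $A=0$ and $\tilde A=\delta I$. Here $m=C\sqrt\delta$, and $\mathbb E\Pi=0$ because $U$ is independent of $G$. So removing the field changes each value by $O(\delta)=O(\rho_n^2)$. ∎

**Proof of Theorem 1(a).** Let $g$ be 1-Lipschitz with $g(0)=0$, and let $s=\rho_n$. Define the sup-convolution

$$g_s(u)=\sup_w\Big\{g(w)-\frac\kappa{4s}|u-w|^2\Big\}.$$

It is 1-Lipschitz, $0\le g_s-g\le s/\kappa$, and $sg_s+\frac\kappa4|\cdot|^2$ is convex. So, after adding a constant, $h+sg_s$ satisfies (A3) with constants $(C,\kappa/2)$.

By (10) with $m=s$, replacing $h$ by $h+sg_s$ changes the empirical value by $s\,\mathbb Eg_s(\hat\beta)+O(s^2)$. It changes the surrogate value by $s\,\mathbb Eg_s(\eta)+O(s^2)$. Proposition 10, applied to both penalties, yields

$$|\mathbb Eg(\hat\beta)-\mathbb Eg(\eta)|\le C(s+\rho_n^2/s)\le C\rho_n.$$

Kantorovich duality gives the bound on $\mathcal W$. By (7), $\eta$ is a $C/\sqrt n$-Lipschitz function of a standard Gaussian vector. So $\operatorname{Var}g(\eta)\le C/n$, which gives the second claim.

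**Proof of Theorem 1(b).** By uniform approximation, assume that $g_z$ is differentiable. The loss $\ell_z+sg_z$ satisfies (A2) with larger constants. Since $\mathbb E|v-\tilde v|\le CD$, (10) applies with $m=Cs$. The two values therefore change by $s\,\mathbb Eg_{z_1}(X_1^\top\hat\beta)+O(s^2)$ and $s\,\mathbb Eg_z(v)+O(s^2)$. Conclude as in (a). ∎

**Proof of Corollary 2.** We have $\partial_t^2e_z=\ell_z''/(1+\gamma\ell_z'')$, evaluated at $t-\gamma\psi$, and $|\partial_t^3e_z|\le L$. So $b=\mathbb E\nabla R_Q(\eta)$ and $K=\mathbb E\nabla^2R_Q(\eta)$. By (12),

$$\|\nabla^3R_Q(u)\|_F^2\le L^2\,\mathbb E|X^\top X'|^3\le Cn^{3/2}.$$

The law of $\eta$ has Poincaré constant at most $C/n$. Applying this twice gives

$$\mathbb E|\nabla R_Q(\eta)-b-K(\eta-\mu)|^2\le\frac Cn\,\mathbb E\|\nabla^2R_Q(\eta)-K\|_F^2\le Cn^{-1/2}.$$

Strong convexity gives $\kappa|\eta-\eta^{\rm q}|\le|\nabla R_Q(\eta)-b-K(\eta-\mu)|$. ∎

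## 6. Proof of Theorem 3

**1 implies 2.** Take $\Theta=\Sigma$, so that $\gamma=\gamma_Q$ is deterministic. Then

$$R_Q(u)=\frac{\mathbb E(Y-X^\top u)^2}{2(1+\gamma)},\qquad\Omega=\frac{\mathbb E(Y-X^\top\eta)^2}{(1+\gamma)^2}\,\Sigma.$$

So (2) depends only on the second moments of $(X,Y)$. The Gaussian design has $d_\Sigma=O(n^{-1/2})$. By Theorem 1, $\hat\beta$ and $\hat\beta^G$ are close to the same $\eta$.

**2 implies 1.** We use a strict Jensen inequality, as in [17]. After a linear change of variables, $\Sigma=I$. The supremum defining $d_I$ is that of a convex function, so it is attained at an orthogonal projection $P$. Let $m$ be its rank.

Take $Y\sim N(0,1)$ independent of $X$. Take $h(u)=\lambda|u|^2/2$ on the range of $P$, and $h=\infty$ elsewhere. Put $x_i=PX_i$, viewed in $\mathbb R^m$, and

$$\hat\Sigma=\frac1n\sum_ix_ix_i^\top,\qquad a(\lambda)=\frac1n\mathbb E\operatorname{tr}\hat\Sigma(\hat\Sigma+\lambda)^{-1}.$$

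Then $\mathbb E|\hat\beta|^2=-a'(\lambda)\le L/\lambda^2$. Condition 2 and the fourth moment bound from (6) show that $\mathbb E|\hat\beta|^2-\mathbb E|\hat\beta^G|^2\to0$. Integrating over $[\lambda,\infty)$, we see that $a(\lambda)$ differs from its Gaussian counterpart by $o(1)$.

Let $q=n^{-1}x_1^\top(\hat\Sigma-x_1x_1^\top/n+\lambda)^{-1}x_1$ and $q_0=\mathbb Eq$. The Sherman–Morrison formula gives

$$a=\mathbb E\frac q{1+q},\qquad\lambda q_0=\frac mn-a+O(1/n).$$

Hence the quantity

$$\frac{q_0}{1+q_0}-a=\mathbb E\frac{(q-q_0)^2}{(1+q_0)^2(1+q)}$$

also differs from its Gaussian counterpart by $o(1)$. For Gaussian data, $\operatorname{Var}q=O(1/n)$, by the variance formula for quadratic forms and the Efron–Stein inequality for the trace. So this quantity tends to zero, and Cauchy–Schwarz gives $\mathbb E|q-q_0|\to0$.

The variable $|x_1|^2/n-\lambda q$ is nonnegative, with mean $a+O(1/n)\le L/\lambda+O(1/n)$. Therefore

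$$\limsup_nd_I=\limsup_n\tfrac1n\,\mathbb E\big||x_1|^2-m\big|\le2L/\lambda.$$

Let $\lambda\to\infty$. ∎

## 7. Proof of Theorem 4

Constants are now independent of $\kappa$. Terms $o(1)$ and $o_P(1)$ refer to $n\to\infty$ with all other parameters fixed. Call $Z$ *negligible* if $\lim_{\kappa\downarrow0}\limsup_n\mathbb P(|Z|>\epsilon)=0$ for every $\epsilon>0$. The Paley–Zygmund inequality gives

$$\mathbb P(|X^\top w|\ge c|w|)\ge c\quad\text{for all }w.\tag{15}$$

Restrict all minimizations to the centered ball of radius $M+3$. For $k\in\{n,n+1\}$, use $k$ observations and the normalization $1/n$. Let $u_k$ be the minimizer with the ridge term. In case (L), also include a field $\Xi\sim N(0,\kappa^4I/n)$, which moves $u_k$ by at most the negligible amount $|\Xi|/\kappa$. Among the minimizers without ridge or field, let $u_k^0$ be one farthest from $u_k$, chosen symmetrically in the observations. Put $d_k=u_k^0-u_k$.

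It suffices to show that $d_n$ is negligible. Indeed, Theorem 1 gives $|\hat\beta_\kappa|\le M+1$ with probability tending to one, so $u_n-\hat\beta_\kappa$ is negligible. All restricted minimizers are then interior points of the ball. By convexity, they are exactly the minimizers of (1).

We use two facts. First, $u_k$ is within $C(\kappa+|\Xi|)$ of optimal for the unperturbed objective. Comparing with the midpoint of $u_k$ and $u_k^0$ gives

$$\frac1n\sum_{i\le k}\Big[\frac{\ell_{z_i}(X_i^\top u_k)+\ell_{z_i}(X_i^\top u_k^0)}2-\ell_{z_i}\Big(X_i^\top\frac{u_k+u_k^0}2\Big)\Big]\le C(\kappa+|\Xi|).$$

By (4), the fitted values are bounded in $L^1$. Exchangeability and strict convexity of the loss now show that

$$X_i^\top d_k\ \text{ is negligible for }i\le k.\tag{16}$$

Second, write $z=z_{n+1}$ and $X=X_{n+1}$. Monotonicity of the subdifferential of the $n$-sample objective gives

$$\ell_z'(X^\top u_{n+1})\,X^\top(u_n-u_{n+1})\ge0,\tag{17}$$

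and the same holds with $u^0$ in place of $u$.

### Case (S)

By (17), adding $z$ cannot reverse the sign of its own residual. Suppose that $Y$ lies strictly between $X^\top u_n$ and $X^\top u_n^0$. Then the two residuals after adding $z$ have a nonpositive product, so

$$|X^\top u_{n+1}-Y|\le|X^\top d_{n+1}|.\tag{18}$$

We show that the left side is rarely small. It has the law of $|X_1^\top u_{n+1}-Y_1|$. For fixed $\kappa$, strong convexity gives $|u_{n+1}-u_n|=o_P(1)$. So, by (4) and exchangeability, this variable equals $|X_1^\top\hat\beta_\kappa-Y_1|+o_P(1)$.

The tent function $(2-|x|/a)_+$ is a linear combination of $|x|$ and $|x\pm2a|$. Theorem 1(b) therefore gives

$$\mathbb P(|X_1^\top\hat\beta_\kappa-Y_1|\le a)\le2\,\mathbb P\big(|X^\top\eta_\kappa-Y|\le2a(1+\gamma_\kappa)\big)+o(1).$$

Since $\limsup_n\mathbb E\gamma_\kappa\le M$ and $\zeta$ has a density, the upper limit of the right side tends to zero with $a$, uniformly in $\kappa$.

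By (16), the probability of (18) thus tends to zero in the iterated limit. So does the probability that $\zeta$ lies strictly between $X^\top(u_n-\beta^*)$ and $X^\top(u_n^0-\beta^*)$. These endpoints are tight and independent of $\zeta$, which has a positive density. Hence $X^\top d_n$ is negligible. By (15), so is $d_n$.

### Case (L)

Absorb $Y$ into $X$, so that $\ell(t)=\log(1+e^{-t})$.

*Step 1: $d_n$ lies in a deterministic convex set.* Apply Lemma 8 to the problem defining $u_n$. It gives

$$X^\top(u_{n+1}-u_n)=s\,q(X)+o_P(1),\qquad s=(1+e^{X^\top u_{n+1}})^{-1}\in(0,1).$$

The left side and $1/s$ are tight, uniformly in $\kappa$. So there is $T$, independent of $\kappa$, such that

$$X^\circ=X\,\mathbf 1\{q(X)\le T,\ |X|^2\le Tn\}$$

satisfies (15), with a smaller $c$, for all large $n$.

By (17), $X^\top u_n^0\le X^\top u_{n+1}^0$. Hence $X^\top d_n\le X^\top d_{n+1}+q(X)+o_P(1)$. So $(X^{\circ\top}d_n-T)_+$ is negligible, and it is bounded in $L^2$. By Markov's inequality, there are numbers $\epsilon_\kappa\to0$ such that, with probability tending to one in the iterated limit, $d_n$ belongs to

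$$\mathcal D=\{w:\ |w|\le2M+6,\ \ \mathbb E(X^{\circ\top}w-T)_+\le\epsilon_\kappa\}.$$

*Step 2: $\mathcal D$ has vanishing Rademacher complexity.* Let $\sigma_i$ be independent random signs, and let

$$\mathcal R=\mathbb E\sup_{w\in\mathcal D}\frac1n\sum_{i\le n}\sigma_iX_i^{\circ\top}w.$$

Fix $a\in(0,1)$ and $r\ge1$. Define

$$H(w)=\frac a2|w|^2-\frac1n\sum_{i<n}\sigma_iX_i^{\circ\top}w\quad\text{on }\mathcal D,\qquad H=\infty\text{ elsewhere}.$$

Deleting term $i$ changes $H^*$ by at most $|X_i^{\circ\top}w^{(i)}|/n+T/(2an)$, where $w^{(i)}\in\mathcal D$ is the optimizer without that term. So (11) holds, with a constant depending on $a$. Apply Lemma 8 with $A=a^2I$ and the vector $X_n^\circ$. Write $\varphi$ and $q_1$ for the resulting response and slope.

The vector $\nabla H^*(\Xi+\sigma_nX_n^\circ/n)$ is symmetric in the $n$ terms, and it attains the supremum in $\mathcal R$ up to an error of mean at most $Ca$. By exchangeability,

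$$\mathcal R\le Ca+\mathbb E[\sigma_n\varphi(\sigma_n)]=Ca+\mathbb Eq_1+o(1).$$

On the other hand,

$$r\,\mathbb Eq_1=\mathbb E\varphi(r)-\mathbb E\varphi(0)+o(1)\le T+C+\mathbb E(\varphi(r)-T)_++o(1).$$

By the definition of $\mathcal D$, the variable $(\varphi(0)-T)_+$ has mean at most $\epsilon_\kappa$. Its fourth moment is bounded, so its $L^2$ norm is at most $C\epsilon_\kappa^{1/3}$. The change of measure used in Lemma 8 gives

$$\mathbb E(\varphi(r)-T)_+\le Ce^{r^2T/(2a^2)}\epsilon_\kappa^{1/3}.$$

Thus $\limsup_{\kappa\downarrow0}\limsup_n\mathcal R\le Ca+(T+C)/r$. Let $a\to0$ and $r\to\infty$.

*Step 3: conclusion.* By symmetrization and contraction,

$$\sup_{w\in\mathcal D}\Big[\mathbb E\min(1,|X^{\circ\top}w|)-\frac1n\sum_{i\le n}\min(1,|X_i^{\circ\top}w|)\Big]$$

is negligible. At $w=d_n$, the empirical average is negligible by (16). Inequality (15) for $X^\circ$ now shows that $d_n$ is negligible.

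### The Lasso and Group-Lasso

It remains to verify the bounds in (L) and (S) for $h=\lambda N$. Write $\|\cdot\|_2$ for the $L^2$ norm of a random quantity. If $W$ is centered Gaussian with covariance at most $s^2I/n$, then for any random vector $w$,

$$\mathbb EW^\top w\le Cs\,\big(\mathbb EN(w)\,\|w\|_2\big)^{1/2}.\tag{19}$$

To see this, put $g_j=|W_{(j)}|\sqrt{n/p_j}/s$, so that $\mathbb Eg_j^4\le3$. For $m>0$ we have $g_j\le m+g_j^2/m$. Cauchy–Schwarz then gives $\mathbb EW^\top w\le s(m\,\mathbb EN(w)+C\|w\|_2/m)$. Optimize over $m$.

*Logistic model.* Both labels have conditional probability bounded below when $|X^\top\beta^*|$ is bounded. So (15) gives $\mathbb E(-YX^\top u)_+\ge c|u|$ for all $u$. By (7), $\mathbb E\ell_z(v)+\lambda\,\mathbb EN(\eta_\kappa)\le\log2$. Using (9) with $\chi=\operatorname{sign}\psi$, and then (19),

$$c\,\mathbb E|\eta_\kappa|\le\mathbb E\ell_z(v)+\mathbb E\gamma_\kappa|\psi|\le C+C\|\eta_\kappa\|_2^{1/2}.$$

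For fixed $\kappa$, Gaussian concentration gives $\|\eta_\kappa\|_2=\mathbb E|\eta_\kappa|+o(1)$. This proves the bound in (L).

*Linear model.* Put $\gamma_0=\operatorname{tr}Q/n$, $\tau=\|X^\top\eta_\kappa-Y\|_2$ and $s=\tau/(1+\gamma_0)$. The bounds on $\Sigma$ and $\Theta$ give

$$\tau\asymp1+\|\eta_\kappa\|_2,\qquad\gamma_\kappa\asymp\gamma_0,\qquad\|\psi\|_2\asymp s,\qquad\Omega\preceq Cs^2I.$$

Optimality of $\eta_\kappa$, (5) and the relation $v=Y+\psi$ give

$$\lambda\,\mathbb EN(\eta_\kappa)\le\mathbb E(V-\nabla R_Q(\eta_\kappa))^\top\eta_\kappa=-\mathbb E\psi v\le C\|\psi\|_2-\|\psi\|_2^2.$$

Hence $s\le C$ and $\mathbb EN(\eta_\kappa)\le Cs$. By (5) and (19),

$$c\gamma_0s^2\le\mathbb E\gamma_\kappa\psi^2=\mathbb EV^\top\eta_\kappa\le Cs\sqrt{s\tau}=Cs^2\sqrt{1+\gamma_0}.$$

So $\gamma_0\le C$, and then $\tau=s(1+\gamma_0)\le C$. This proves the bound in (S). ∎
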